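\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Pach}{\textnormal{Pach}}
\newcommand{\Diff}{\textnormal{Diff}}
\newcommand{\PL}{\textnormal{PL}}
\newcommand{\Lip}{\textnormal{Lip}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\dist}{\textnormal{dist}}

\title{Secondary Polytopes and Exotic Families of Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The Pachner complex of a PL manifold has triangulations as vertices, Pachner moves as edges and products of secondary polytopes as higher cells. We define a transfer from its homology to that of the classifying space of smooth $4$-sphere bundles, and use it to embed exotic families of diffeomorphisms of $S^4$ in families of triangulations of a single simplex. It follows that secondary polytopes are not a complete system of coherence relations for triangulations of any closed manifold of dimension at least five.
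\end{abstract}

\section{Introduction}
In \cite{kp}, Kerr and Palcic showed that multiplihedra are secondary polytopes, as associahedra are by \cite{gkz}. Both families encode coherence: their faces list all higher relations among some elementary moves. This paper asks whether secondary polytopes play that role in general. The edges of a generic secondary polytope are Pachner moves, and these moves connect any two triangulations of a closed PL manifold $M$ \cite{pachner}. Attaching products of secondary polytopes as higher cells gives the Pachner complex $\Pach(M)$. A coherence theorem in dimension $d$ would say that no relations are missing, so that $\Pach(M)$ is the classifying space $B\PL(M)$. Statements of this kind in dimension two were proved in \cite{harer, gaifullin} and conjectured in \cite{blm}. In every dimension, Mn\"ev \cite{mnev} obtains $B\PL(M)$ by allowing arbitrary subdivisions, while the relations supplied by convex geometry underlie the algebraic structures of \cite{kks, fmn}.

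Our main result, Theorem~\ref{thm:main}, shows that the coherence theorem is false for every closed PL manifold of dimension $d\geq 5$. There is a $2$-sphere of triangulations of one simplex of $M$ which is trivial as a PL bundle but has infinite order in $H_2(\Pach(M))$. One degree lower, the loops of Pachner moves inside a simplex, modulo the relations given by secondary polytopes, surject onto the reflection coinvariants of the smooth mapping class group of $S^4$. The obstruction is four dimensional whatever $d$ is. We smooth the links of the simplices of codimension five, add up the resulting $4$-sphere bundles, and detect the sum with a theorem of Watanabe \cite{watanabe}. The families themselves are built by sweeping out painted tropical complexes. We do not compute the whole homotopy type of $\Pach(M)$, and we do not treat $d\leq 4$.

Several ideas are borrowed. Smoothing a triangulated manifold link by link goes back to Cairns and Whitehead (see \cite{kuiper}), and our atlases are an elementary version of the conically smooth structures of \cite{aft}. Summing an invariant over links is the principle behind the local formulas of \cite{lr, gaifullin}. The secant approximation is Whitehead's \cite{whitehead}, and our sweeps are families of line shellings \cite{bm}.

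\section{Background and notation}
This section defines the Pachner complex and records the results we quote. Throughout, $M$ is a closed connected PL manifold of dimension $d\geq 5$, and $j$ is $1$ or $2$.

\subsection{Secondary polytopes}
We refer to \cite{gkz, drs} for the following facts. Let $A\subset\R^d$ be finite and affinely spanning. A height function $\eta\in\R^A$ induces a \textbf{coherent subdivision} $\cS_\eta$, whose cells are the sets of points lying on the lower facets of the convex hull of $\{(a,\eta(a))\}$. Coherent subdivisions index the faces of the secondary polytope $\Sigma(A)$, whose dimension is the \textbf{corank} $|A|-d-1$. The face indexed by a subdivision is the Minkowski sum of the secondary polytopes of its cells.

We call $A$ a \textbf{block} if it is in general position and each of these Minkowski sums is a direct product (compare \cite{kks}). Blocks are taken up to affine isomorphism. The \textbf{type} of a block is its set of labels together with its list of coherent subdivisions. The cells of such a subdivision are again blocks, and their types are determined by that of $A$. The proper faces of a block are simplices, and are never subdivided.

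\begin{example}\label{ex:one}
A set of $d+2$ points in general position is a block. Its secondary polytope is a segment, and its two triangulations differ by a Pachner move. The type records the signs of the unique affine relation, so the blocks of one type form a product of two open simplices.
\end{example}

\begin{example}\label{ex:two}
A set of $d+3$ points in general position is a block. Its Gale diagram consists of $d+3$ pairwise independent vectors in $\R^2$ with sum zero, and $\Sigma(A)$ is a $(d+3)$-gon. The type records the cyclic order of these vectors and their negatives. Up to $GL_2(\R)$ the directions vary in an open simplex, and the lengths then vary in a convex set. So the blocks of one type again form a contractible space.
\end{example}

In both examples the type is unchanged by a small perturbation of the points.

\subsection{The Pachner complex}
\begin{definition}
A \textbf{block complex} $\cS$ is a finite collection of types of blocks, with possibly overlapping label sets $A_i$, satisfying the following condition. For any choice of coherent triangulations $\cT_i$ of the $A_i$, the union of the $\cT_i$ is a combinatorial manifold PL homeomorphic to $M$, in which distinct $\cT_i$ meet only along their boundaries.
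\end{definition}
The \textbf{faces} of $\cS$ are its blocks and their faces. The faces of the polytope $\Sigma(\cS)=\prod_i\Sigma(A_i)$ are indexed by block complexes, the \textbf{refinements} of $\cS$. A morphism $\cS'\to\cS$ is a relabeling which identifies $\cS'$ with a refinement of $\cS$.

\begin{definition}
The \textbf{Pachner complex} $\Pach(M)$ is the classifying space of the category of block complexes.
\end{definition}
Thus $\Pach(M)$ is assembled from the homotopy quotients of the polytopes $\Sigma(\cS)$ by the finite groups $\textnormal{Aut}(\cS)$. Its fundamental groupoid is generated by Pachner moves and simplicial isomorphisms. Apart from the evident relations involving isomorphisms, the relations are squares of independent moves and the $(d+3)$-gons of Example~\ref{ex:two}.

Fix a triangulation $K$ of $M$ as base point, and a $d$-simplex $\Delta$ of $K$. An element of $\pi_j(\Pach(M))$ is \textbf{local} if it comes from the subcategory in which the complement of the interior of $\Delta$ is held fixed. Local elements form a subgroup. The Pachner complex carries a PL bundle with fiber $M$ (see \cite{mnev}). Over a local element this bundle is a product outside $\Delta$, and so it is trivial by the Alexander trick.

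\subsection{Diffeomorphisms of spheres}
Regard the group $\Diff_\partial(D^4)$ of diffeomorphisms fixed near the boundary as a subgroup of $\Diff(S^4)$. We use three known results.
\begin{enumerate}[label=(D\arabic*)]
\item The inclusion $O(c)\to\Diff(S^{c-1})$ is a homotopy equivalence for $c\leq4$ \cite{smale, hatcher}.
\item Every based map $\varphi:S^{j-1}\to\Diff_\partial(D^4)$ is the end of a continuous family of pseudoisotopies of $S^4$. For $j=1$ this holds because there is no exotic $5$-sphere. For $j=2$ it holds because the obstruction lies in $\pi_0\Diff_\partial(D^5)=\Theta_6=0$ \cite{km, cerf}.
\item Kontsevich's configuration space integral for trivalent graphs with four vertices is a non-zero homomorphism $Z:\pi_2B\Diff_\partial(D^4)\to\Q$ \cite{watanabe, addendum}.
\end{enumerate}

Write
\[
E_j=H_j\left(B\Diff(S^4),BO(5);\mathbb{Z}\right).
\]
A smooth $S^4$-bundle over $D^j$, identified over $S^{j-1}$ with the sphere bundle of a vector bundle, has a class in $E_j$. This class vanishes if the linear structure extends over $D^j$. For $\varphi:S^{j-1}\to\Diff(S^4)$, let $\langle\varphi\rangle$ be the class of $D^j\times S^4$ with the linear structure pulled back by $\varphi$ over the boundary. Up to sign, it is the Hurewicz image of the bundle clutched by $\varphi$.

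Let $\Gamma$ be the abelian group $\pi_0\Diff^+(S^4)=\pi_0\Diff_\partial(D^4)$, and let $x\mapsto\bar x$ denote conjugation by a reflection. Since $\pi_0\Diff(S^4)=\Gamma\rtimes\mathbb{Z}/2$, we have
\[
E_1=\Gamma/\{x-\bar x : x\in\Gamma\},
\]
and each element of $E_1$ is $\langle\varphi\rangle$ for a based map $\varphi:S^0\to\Diff_\partial(D^4)$.

\begin{lemma}\label{lem:watanabe}
There is a based loop $\varphi$ in $\Diff_\partial(D^4)$ for which $\langle\varphi\rangle\in E_2$ has infinite order.
\end{lemma}
\begin{proof}
Choose $x$ with $Z(x)\neq0$. A multiple of $x$ has a vertical framing, standard on the boundary and unique up to finite ambiguity. Its invariant is a combination of integrals of products of six propagators over configurations of four points in the fiber. Reflection reverses the orientation of the fiber and negates the propagator. So $Z(\bar x)=(-1)^{4+6}Z(x)$ (compare \cite{krw}), and $x+\bar x$ has infinite order.

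As $B\Diff_\partial(D^4)$ is an $H$-space, its rational Hurewicz map is injective. The map $B\Diff_\partial(D^4)\to B\Diff^+(S^4)$ has homotopy fiber $SO(5)$, so it is an isomorphism on $H_2(-;\Q)$. Hence $x$ is non-zero in the reflection coinvariants of $H_2(B\Diff^+(S^4);\Q)$, which are $H_2(B\Diff(S^4);\Q)$. This group injects into $E_2\otimes\Q$ because $H_2(BO(5);\Q)=0$.
\end{proof}

\section{Conical atlases}
Consider a manifold glued from finitely many convex polyhedra by affine isomorphisms of faces. We have in mind a block complex with a chosen realization of each block, or a complete simplicial fan. For a face $\sigma$, let $V_\sigma$ be its space of directions. Let $T_\sigma$ be the tangent cone at an interior point of $\sigma$, glued from the tangent cones of the polyhedra containing $\sigma$. It carries dilations by $\R_{>0}$ and translations by $V_\sigma$. If $\sigma<\tau$, the open star $U_{\sigma\tau}\subset T_\sigma$ of $\tau$ is also an open subset of $T_\tau$. These open stars cover $T_\sigma- V_\sigma$.

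\begin{definition}
A \textbf{linearization} at $\sigma$ is a vector space structure on $T_\sigma$ which induces its topology, its dilations and its translations by $V_\sigma$. Linearizations at $\sigma<\tau$ are \textbf{compatible} if the inclusion $U_{\sigma\tau}\to T_\tau$ is a diffeomorphism onto its image. A \textbf{conical atlas} is a compatible choice of linearizations at all faces of codimension at most four.
\end{definition}
In a family of atlases over a space $B$, the combinatorics is fixed, the polyhedra vary continuously and each $T_\sigma$ is a vector bundle. All derivatives of the transition maps must depend continuously on the point of $B$.

An atlas passes to any linear subdivision. Indeed, if the interior of a new face $\sigma'$ lies in the interior of the old face $\sigma$, then $T_{\sigma'}=T_\sigma$, and we keep the same linearization.

Suppose $\sigma$ has codimension $c\geq1$ and compatible linearizations are given at all $\tau>\sigma$. The charts $U_{\sigma\tau}\to T_\tau$ then make $T_\sigma-V_\sigma$ a smooth manifold. Two of them agree near a point because both agree with the chart of the smallest face containing that point. The group $V_\sigma\rtimes\R_{>0}$ acts smoothly, freely and properly. So the \textbf{link}
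\[
L_\sigma=(T_\sigma-V_\sigma)/(V_\sigma\rtimes\R_{>0})
\]
is a smooth manifold homeomorphic to $S^{c-1}$. In a family, the links form a fiber bundle with structure group $\Diff(L_\sigma)$, by Ehresmann's theorem with parameters. A compatible linearization at $\sigma$ identifies it with the sphere bundle of $T_\sigma/V_\sigma$.

\begin{proposition}\label{prop:extend}
For a family of polyhedral manifolds over a finite CW complex $B$, any family of conical atlases over a subcomplex extends over $B$.
\end{proposition}
\begin{proof}
We extend one linearization at a time, in order of increasing codimension $c$. There is nothing to choose when $c=0$. Let $1\leq c\leq4$ and write $V=V_\sigma$. Then $L_\sigma$ is diffeomorphic to $S^{c-1}$, since its dimension is at most three. The principal bundle $T_\sigma-V\to L_\sigma$ is trivial, since its group is contractible.

So $T_\sigma-V$ is a bundle over $B$ with fiber $V\times(\R^c-0)$. Its structure group $G$ consists of the diffeomorphisms commuting with translations by $V$ and with dilations. By homogeneity and compactness of the link, local trivializations extend to homeomorphisms $T_\sigma\cong V\times\R^c$. A compatible linearization is therefore a reduction of the structure group to the subgroup
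\[
H=\textnormal{Hom}(\R^c,V)\rtimes GL_c(\R)
\]
of linear maps. The homomorphism $G\to\Diff(S^{c-1})$ has a section, and its kernel $C^\infty(S^{c-1},V\rtimes\R_{>0})$ is contractible. Since $H\simeq O(c)$, (D1) shows that $H\to G$ is a homotopy equivalence. Hence a reduction over a subcomplex extends.
\end{proof}

This argument stops at codimension five, and we now measure its failure there. Let $\cF_s$, for $s\in S^{j-1}$, be a family of complete simplicial fans in the fibers of a rank five vector bundle. We assume that the combinatorics is fixed and the ray generators vary continuously. Every tangent cone of $\cF_s$ is the ambient vector space, so this is a family of atlases on one abstract fan. Extend it over $D^j$. The links of the origin form a smooth $S^4$-bundle which is linear over the boundary, and we denote its class by
\[
e(\cF)\in E_j.
\]
By Proposition~\ref{prop:extend} for $D^j\times[0,1]$, this class is independent of the extension and invariant under homotopies of $\cF$.

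\begin{lemma}\label{lem:product}
If $\cF$ is constant, or is the product of a constant fan with a family of fans of dimension at most four, then $e(\cF)=0$.
\end{lemma}
\begin{proof}
In the first case use the constant extension. In the second, extend the atlases of the varying factor over $D^j$. These include a linearization at its origin. Taking the product with the constant factor extends the linear structure over $D^j$.
\end{proof}

The next proposition computes $e$ for a piecewise linear approximation of a smooth family. A \textbf{homogeneous diffeomorphism} is a diffeomorphism of $\R^5-0$ commuting with dilations.

\begin{proposition}\label{prop:approx}
For each compact set $\mathcal{K}$ of homogeneous diffeomorphisms there is an $\epsilon>0$ with the following property. Let $\Phi:S^{j-1}\to\mathcal{K}$ induce $\varphi:S^{j-1}\to\Diff(S^4)$. Let $\cF$ be a complete simplicial fan in $\R^5$, and let $f_s$ be a continuous family of homeomorphisms, linear on its cones. If $\|Df_s-D\Phi_s\|\leq\epsilon$ on every maximal cone away from the origin, then $e(f_s\cF)=\langle\varphi\rangle$.
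\end{proposition}
\begin{proof}
Identify each tangent cone of $\cF$ with $\R^5$. We describe a linearization at $\sigma$ by a homogeneous homeomorphism $h_\sigma$ of $\R^5$ satisfying
\begin{align}\label{eq:equivariant}
h_\sigma(y+v)=h_\sigma(y)+v\quad\text{for all }v\in V_\sigma.
\end{align}
Over $s\in S^{j-1}$ and for $\sigma\neq0$, take the tangent map of $f_s$ along $\sigma$, followed by the inverse of a fixed one of its linear pieces. These pieces are within $2\epsilon$ of one another. So $\Lip(h_\sigma-\id)\leq\delta_0$, where $\delta_0/\epsilon$ depends only on $\mathcal{K}$. Take $\epsilon$ small enough that $4^5\delta_0\leq1/4$.

By induction on the codimension $c$ of $\sigma$, we construct compatible $h_\sigma$ over $D^j$ with
\[
\Lip(h_\sigma-\id)\leq4^c\delta_0.
\]
For $c\leq4$ they will agree with the given maps on a collar of the boundary. For $c=5$ we impose no boundary condition. Start with $h_\sigma=\id$ for $c=0$.

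Suppose the $h_\tau$ with $\tau>\sigma$ have been constructed, and put $\delta=4^{c-1}\delta_0$. Let $\chi$ be an even bump function of mass one on the unit ball, and let $0<\theta\leq1/5$. Define
\[
m_\tau(z)=\int h_\tau^{-1}\bigl(z+\theta\,\dist(z,V_\sigma)\,w\bigr)\chi(w)\,dw,\qquad g_\tau=m_\tau\circ h_\tau.
\]
The map $g_\tau$ is homogeneous, satisfies equation~\ref{eq:equivariant}, and is smooth in the chart $h_\tau$ away from $V_\sigma$. Moreover,
\[
\Lip(g_\tau-\id)\leq(1+\theta)\frac{\delta}{1-\delta}(1+\delta)+\delta\leq3\delta,
\]
and $|g_\tau(y)-y|\leq2\theta\,\dist(y,V_\sigma)$.

Choose a fiberwise smooth partition of unity $\rho_\tau$ on the links $L_\sigma$, subordinate to the sets $U_{\sigma\tau}$, and put
\[
h_\sigma=\sum_{\tau>\sigma}\rho_\tau g_\tau=\id+\sum_{\tau>\sigma}\rho_\tau(g_\tau-\id).
\]
The charts are bi-Lipschitz, so the local Lipschitz constant of $\rho_\tau$ at $y$ is at most $C/\dist(y,V_\sigma)$, with $C$ independent of $\theta$. For small $\theta$ we obtain $\Lip(h_\sigma-\id)\leq4\delta$. Thus $h_\sigma$ is a bi-Lipschitz homeomorphism. It is smooth in the given charts away from $V_\sigma$, and so is a diffeomorphism there.

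Smoothness, homogeneity, equation~\ref{eq:equivariant} and the Lipschitz bound are all preserved by convex combinations. For $c\leq4$ we may therefore interpolate to the given map inside the previous collar, so that the two agree on a thinner collar. This completes the induction.

The map $h=h_0$ trivializes the link of the origin over $D^j$. In this trivialization, the linear structure over $s\in S^{j-1}$ is pulled back by the homogeneous diffeomorphism $f_s\circ h^{-1}$. Almost everywhere, its derivative at $h(y)$ is
\[
Df_s(y)\,Dh(y)^{-1}=D\Phi_s(y)+O(\epsilon),
\]
and $|h(y)-y|=O(\epsilon)|y|$. Hence $f_s\circ h^{-1}$ is $C^1$-close to $\Phi_s$ on the unit sphere, uniformly over $\mathcal{K}$. For small $\epsilon$, the straight line between them consists of homogeneous diffeomorphisms, which proves the claim.
\end{proof}

We now let the block complex vary. Let $R(\cS)$ be the space of realizations of the blocks of $\cS$. Let $\textnormal{At}(\cS)$ be the simplicial set whose $k$-simplices are families, over the standard $k$-simplex, of realizations with a conical atlas. Realizations and atlases restrict along morphisms $\cS'\to\cS$, so we may form the homotopy colimit $X$ of $\textnormal{At}$. A $k$-simplex of $X$ is a pair
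\[
x=(\cS_0\to\cdots\to\cS_k,\ a),\qquad a\in\textnormal{At}(\cS_k)_k.
\]

\begin{proposition}\label{prop:compare}
The forgetful map $X\to\Pach(M)$ is an isomorphism on $H_1$ and $H_2$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:extend}, the map from $\textnormal{At}(\cS)$ to the singular complex of $R(\cS)$ is a trivial fibration. Filter $X$ by $n=\dim\Sigma(\cS_k)$. The refinements of $\cS$ form the face poset of $\Sigma(\cS)$. So, up to homotopy, stage $n$ attaches the homotopy quotient by $\textnormal{Aut}(\cS)$ of the pair
\[
\bigl(\Sigma(\cS),\partial\Sigma(\cS)\bigr)\times R(\cS)
\]
for each isomorphism class with $\dim\Sigma(\cS)=n$. The space $\Pach(M)$ has the same description without the factor $R(\cS)$.

For $n\leq2$ this factor is contractible by Examples~\ref{ex:one} and~\ref{ex:two}, so the second stages are equivalent. For $n=3$ it is non-empty, so both sides attach $3$-cells along the same spheres $\partial\Sigma(\cS)$, possibly with repetitions. All remaining cells have dimension at least four.
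\end{proof}

Let $Y$ be the simplicial set of pairs $(x,\sigma)$, where $x$ is a $k$-simplex of $X$ and $\sigma$ is a face of $\cS_k$ of codimension five. The face maps make sense because $\sigma$ is a face of every refinement of $\cS_k$, with the same smooth link. The links therefore form a bundle of smooth $4$-manifolds over $Y$.

Call $(x,\sigma)$ \textbf{flat} if there is a family of linearizations at $\sigma$ for which every inclusion $U_{\sigma\tau}\to T_\tau$ is the restriction of a linear map. Such a family is unique, as $T_\sigma-V_\sigma$ is connected. So the flat pairs form a simplicial subset $Y_0$ over which the link bundle is linear. Classifying this bundle gives a homomorphism
\begin{align}\label{eq:classify}
H_j(Y,Y_0)\to E_j.
\end{align}
Here we send to zero any component of $Y$ whose fiber is not diffeomorphic to $S^4$.

\begin{proposition}\label{prop:transfer}
The assignment $x\mapsto\sum_\sigma(x,\sigma)$ is a chain map from $C_*(X)$ to $C_*(Y,Y_0)$.
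\end{proposition}
\begin{proof}
It commutes with each face map except the last, which replaces $\cS_k$ by $\cS_{k-1}$. There the discrepancy is a sum over the faces $\sigma$ of $\cS_{k-1}$ which are not faces of $\cS_k$. The interior of such a $\sigma$ lies in the interior of a block of $\cS_k$. The tangent cones at $\sigma$ and at all $\tau>\sigma$ are then the space of directions of that block, so the pair is flat.
\end{proof}

\begin{definition}
The \textbf{link transfer} $t:H_j(\Pach(M))\to E_j$ is the homomorphism given by Propositions~\ref{prop:compare} and~\ref{prop:transfer} and equation~\ref{eq:classify}. We apply it to homotopy classes through the Hurewicz map.
\end{definition}

\section{Exotic families of triangulations}
It remains to find local elements with non-zero transfer. We first turn a family of geometric triangulations of $\Delta$ into Pachner moves.

Let $\cS_\eta$ be a coherent triangulation, with tropical polynomial $f_\eta(u)=\min_a\{u(a)+\eta(a)\}$. Adding a generic point $\alpha$ at height $c$ replaces $f_\eta$ by $\min\{f_\eta(u),u(\alpha)+c\}$. The resulting subdivision can be read from the painted tropical complex of \cite{kp}. A simplex remains a cell while its dual vertex is blue, forms a block with $\alpha$ when that vertex is purple, and is gone once it is red. Lowering $c$ thus performs a Pachner move whenever a vertex changes color. The following proposition carries out this sweep in families.

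\begin{proposition}\label{prop:sweep}
Let $\cT_s$, for $s\in S^{j-1}$, be a continuous family of coherent triangulations of $\Delta$ with a fixed abstract complex $\cT$. Suppose that $\partial\Delta$ is not subdivided and that the simplices meeting $\partial\Delta$ do not move. Then there is a local element $z\in\pi_j(\Pach(M))$ with
\begin{align}\label{eq:sum}
t(z)=\sum_\sigma e(\mathcal{N}_\sigma).
\end{align}
The sum is over the $(d-5)$-simplices of $\cT$ not contained in $\partial\Delta$, and $\mathcal{N}_\sigma$ is the family of fans $T_\sigma/V_\sigma$.
\end{proposition}
\begin{proof}
Being a coherent triangulation is an open condition, and the heights inducing one form an open convex cone. After a small homotopy, we may assume that the vertices of $\cT_s$ and heights $\eta_s$ inducing it are piecewise linear in $s$. Normalize $\eta_s$ to vanish at the vertices of $\Delta$. Any point of height $1$ then belongs to no cell.

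Say that a finite subset of the interior of $\Delta$ is \textbf{good at $s$} if it is in general position together with the vertices of any one $d$-simplex of $\cT_s$, and also together with those of $\Delta$. This condition is open in the points and in $s$, and dense in the points. If $j=2$, cut the circle into at least three closed arcs, on each of which a single point $\alpha_i$ is good. Perturb these points so that $\{\alpha_i,\alpha_{i+1}\}$ is good at the common endpoint of their arcs. If $j=1$, take one point which is good at both values of $s$. In either case there are piecewise linear functions $w_i:S^{j-1}\to[0,1]$ with $\max_iw_i=1$ for which $\{\alpha_i:w_i(s)>0\}$ is good at $s$.

Add the points $\alpha_i$ at height $1$, and change the heights linearly in three stages.
\begin{enumerate}
\item Lower each $\alpha_i$ to height $1-Cw_i(s)$. For large $C$, no interior vertex of $\cT_s$ then belongs to a cell.
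\item Raise the interior vertices of $\cT_s$ to height $1$. This changes no cell.
\item Raise the $\alpha_i$ back to height $1$.
\end{enumerate}
We obtain subdivisions $\cS_b$ of $\Delta$, for $b\in B=S^{j-1}\times[0,3]$, which start at $\cT_s$ and end at the trivial subdivision. Each cell is contained in the union of a good set of at most two points with the vertices of a simplex of $\cT_s$ or of $\Delta$. So each cell is a block of corank at most two. Adding the rest of $K$ makes $\cS_b$ a block complex.

We next convert this family into a map $B\to X$. For $b'$ near $b$, the cells of $\cS_b$ still subdivide $\Delta$ into blocks of the same types, and $\cS_{b'}$ is a refinement of $\cS_b$. The strata of $B$ on which the block complex is constant are semialgebraic. By the preceding observation, the block complex of a stratum is realized as a subdivision of $\Delta$ throughout a neighborhood of the closure of that stratum.

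Take a fine triangulation of $B$ compatible with the strata and the boundary, and write $\cS_\beta$ for the block complex over an open simplex $\beta$. Fix a conical atlas on $K$. To the barycentric simplex $\beta_0<\cdots<\beta_k$ assign the chain
\[
\cS_{\beta_k}\to\cdots\to\cS_{\beta_0}.
\]
Over this whole simplex, the positions of the points realize $\cS_{\beta_0}$ as a linear subdivision of $K$, and we give it the induced atlas. These assignments agree on faces and define $B\to X$.

This map is constant on $S^{j-1}\times\{3\}$. On $S^{j-1}\times\{0\}$ it is a family of atlases on the complex obtained from $K$ by replacing $\Delta$ with $\cT$. Extend that family over $D^j$ as in Proposition~\ref{prop:extend}. At faces containing a vertex of $K$ the given linearizations are constant, and we keep them so. This is allowed because any face containing such a face is again of this kind. The union of $D^j$ and $B$ now gives a based $j$-sphere in $X$, whose image $z$ in $\Pach(M)$ is local.

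Finally, we compute $t(z)$. A face of $K$ has a constant link over the whole sphere, and contributes zero. Every other face is flat over $B$. Over $D^j$, the atlases descend to an extension of the atlases of $\mathcal{N}_\sigma$, so $\sigma$ contributes $e(\mathcal{N}_\sigma)$.
\end{proof}

Next we construct a five dimensional family in which only one vertex contributes.

\begin{lemma}\label{lem:cube}
Let $\varphi:S^{j-1}\to\Diff_\partial(D^4)$ be a based map. There is a continuous family of coherent triangulations of a cube about $0\in\R^5$, with fixed combinatorics, in which the simplices meeting the boundary do not move. The origin is a vertex whose tangent fans have $e=\langle\varphi\rangle$, and the tangent fans of every other interior vertex have $e=0$.
\end{lemma}
\begin{proof}
By (D2), there is a family of diffeomorphisms $\Psi_s$ of $\R^5-0$ which equal the homogeneous extension $\Phi_s$ of $\varphi_s$ near $0$ and the identity near infinity. Put $\Psi_s(0)=0$. The derivatives $D\Psi_s(y)$ form a compact subset of $GL_5(\R)$, and they are uniformly continuous for the metric $|dy|/|y|$. Let $\mathcal{K}$ consist of these linear maps and the $\Phi_s$. Take a small $\epsilon$ as in Proposition~\ref{prop:approx}.

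Start with the Freudenthal triangulation of the lattice $r\mathbb{Z}^5$. Replace the part inside $[-Nr,Nr]^5$ by the cone from $0$ over its boundary. Here $N$ is large, and $r$ is so small that $\Psi_s=\Phi_s$ on this cube. Let $f_s$ be the simplexwise affine map which agrees with $\Psi_s$ at the vertices. We claim that
\begin{align}\label{eq:secant}
\|Df_s-D\Psi_s(y)\|\leq\epsilon
\end{align}
on each $5$-simplex, at each of its points $y\neq0$.

An outer simplex has one of finitely many shapes, and its diameter is at most $\sqrt5/N$ times its distance from $0$. So $D\Psi_s$ is nearly constant on it, and the estimate follows for large $N$. For an inner simplex, let $y_0$ be a vertex of its base. Homogeneity gives $Df_s\,y_0=D\Psi_s(y_0)\,y_0$, and the preceding argument applies to the edges of the base. After normalization, $y_0$ and these edges from $y_0$ form a uniformly independent basis. Since $D\Psi_s$ is constant along rays in this simplex, the estimate holds here as well.

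By equation~\ref{eq:secant}, $f_s$ is a local homeomorphism away from $0$. Near $0$ it is homogeneous and induces a covering of $S^4$, so it is a local homeomorphism there too. Being the identity near infinity, it is a homeomorphism. Restrict to the triangulation $\cT^0$ of a lattice cube so large that $f_s$ is the identity on all simplices meeting its boundary.

It remains to refine $\cT^0$ so that all its images are coherent. For each $s$ put
\[
\omega_s=\sum_\ell|\ell\circ f_s|,
\]
where $\ell$ runs over affine equations of the interior walls of $f_s\cT^0$. This function is convex on each simplex, and $\omega_s\circ f_s^{-1}$ bends strictly upward across each wall. The same is true of $\omega_s\circ f_{s'}^{-1}$ for $s'$ near $s$. Cover $S^{j-1}$ by such neighborhoods of $s_1,\ldots,s_n$. Cut the simplices of $\cT^0$ into the common domains of linearity of $\omega_{s_1},\ldots,\omega_{s_n}$. For $s$ near $s_i$ and small $\lambda>0$, the convex function
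\[
\Bigl(\omega_{s_i}+\lambda\sum_k\omega_{s_k}\Bigr)\circ f_s^{-1}
\]
induces the image of this subdivision under $f_s$.

Now pull all vertices in a fixed order. Pulling is combinatorial and preserves coherence \cite{drs}, so we obtain a triangulation $\cT^1$ for which every $f_s\cT^1$ is coherent. Equation~\ref{eq:secant} still holds. Apply Proposition~\ref{prop:approx} to the tangent maps of $f_s$, comparing with $\Phi_s$ at the origin and with the linear maps $D\Psi_s(v)$ at a vertex $v\neq0$. This gives $\langle\varphi\rangle$ in the first case and zero in the second.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected PL manifold of dimension $d\geq5$. For $j=1,2$ and every based map $\varphi:S^{j-1}\to\Diff_\partial(D^4)$, there is a local element $z\in\pi_j(\Pach(M))$ with $t(z)=\langle\varphi\rangle$. In particular,
\begin{enumerate}
\item some local element of $\pi_2(\Pach(M))$ has infinite order in $H_2(\Pach(M))$,
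\item the local subgroup of $\pi_1(\Pach(M))$ surjects onto $\Gamma/\{x-\bar x:x\in\Gamma\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $p=d-5$ and take the family $f_s\cT^1$ of Lemma~\ref{lem:cube} in $\R^5\times0\subset\R^5\times\R^p$. Let $W\subset0\times\R^p$ be a $p$-simplex with vertices $w_0,\ldots,w_p$ and with $0$ in its relative interior. Let $Q$ be the convex hull of $W$ and the cube. The join $f_s\cT^1*\partial W$ triangulates $Q$, and it is coherent, as one sees by giving the $w_i$ large heights. For $p=0$ this is just $f_s\cT^1$.

Put $Q$ in the interior of $\Delta$ by an affine map. Place the vertices of $\Delta$ one at a time, coning each over the visible boundary simplices. Placing preserves coherence \cite{drs}, and the simplices added do not depend on $s$. We obtain a family $\cT_s$ to which Proposition~\ref{prop:sweep} applies.

We evaluate the sum in equation~\ref{eq:sum}. A $p$-simplex which contains a vertex of $\Delta$, or meets the boundary of the cube, has a constant star and contributes zero. Any other $p$-simplex is a join $\rho*\kappa$, where $\kappa\in\partial W$ may be empty and $\rho$ is a non-empty interior simplex of $\cT^1$.

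Suppose $\dim\rho\geq1$, and let $y_s$ be the barycenter of $f_s\rho$. From this point, $w_i$ lies in the direction $(-y_s,w_i)$. Replace these directions by $(-\lambda y_s,w_i)$ and let $\lambda$ go from $1$ to $0$. This is a piecewise linear shear, so it deforms $\mathcal{N}_{\rho*\kappa}$ through complete fans. It ends at the product of a constant fan with a family of fans of dimension $5-\dim\rho$. By Lemma~\ref{lem:product}, the contribution is zero.

If $\rho$ is a vertex, then $\kappa$ is one of the $p+1$ facets of $W$, and $\mathcal{N}_{\rho*\kappa}$ is the family of tangent fans of $f_s\cT^1$ at $\rho$. By Lemma~\ref{lem:cube}, we have found a local element $z_1$ with
\[
t(z_1)=(p+1)\langle\varphi\rangle.
\]
This suffices when $p=0$.

For $p\geq1$, stellarly subdivide $\cT_s$ at the barycenter of one of the $p$-simplices $\sigma=0*\kappa$. The new family again satisfies the hypotheses of Proposition~\ref{prop:sweep}. To evaluate its sum, extend the atlases of $\cT_s$ over $D^j$ and pass them to the subdivision. The old $p$-simplices other than $\sigma$ keep their link bundles. The $p+1$ pieces of $\sigma$ each have the link bundle of $\sigma$. The interior of every other new $p$-simplex lies in the interior of an old face $\tau$ of codimension at most four. The linearization of $T_\tau$ extends its linear structure over $D^j$, so it contributes zero. This gives a local element $z_2$ with
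\[
t(z_2)=(2p+1)\langle\varphi\rangle.
\]
Then $z=z_1^2z_2^{-1}$ has transfer $\langle\varphi\rangle$. Statement (1) follows from Lemma~\ref{lem:watanabe}, and (2) from the description of $E_1$.
\end{proof}

\begin{corollary}
For $d\geq5$, the map $\Pach(M)\to B\PL(M)$ has infinite kernel on $\pi_2$. The space $\Pach(S^d)$ is not homotopy equivalent to $B\PL(S^d)$ by any map, and for large $d$ it is not homotopy equivalent to $B\Diff(S^d)$ either.
\end{corollary}
\begin{proof}
Local elements lie in the kernel. By Theorem~\ref{thm:main}, the group $\pi_2(\Pach(S^d))$ has an element of infinite order. On the other hand $\pi_2B\PL(S^d)=\pi_2BO(d+1)=\mathbb{Z}/2$ \cite[Essay~V]{ks}, and $\pi_2B\Diff(S^d)$ is torsion for large $d$ \cite{fh}.
\end{proof}

Part (2) of the theorem concerns the more elementary question of whether squares and $(d+3)$-gons generate all relations among Pachner moves. The group $E_1$ is non-zero as soon as $\Gamma$ has a quotient of order two, because an involution of a non-zero vector space over $\mathbb{F}_2$ has non-zero coinvariants. In that case, for every $d\geq5$, there is a closed sequence of Pachner moves inside a $d$-simplex which does not follow from these relations. Gabai, Gay and Hartman have announced that $\Gamma\neq0$, using an invariant with values in $\mathbb{Z}/2$ \cite{ggh}; see also \cite{kpt}. The theorem and its corollary do not depend on these announcements.

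\end{document}
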